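\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\K}{\mathcal K}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Classification of symmetries of the WDVV equations]{Generalized Legendre transformations and the classification of symmetries of the WDVV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strachan and Stedman showed that every invertible Legendre field generates a symmetry of the WDVV equations. We prove a converse in every dimension $n\geq2$. Consider any transformation of semi-simple solutions which is built from finitely many derivatives of the prepotential, finitely many Legendre fields and finitely many pseudopotentials, and which takes generic solutions to generic solutions. Near a generic point it preserves the multiplication and, up to trivial changes, is a finite composition of generalized Legendre transformations and conformal inversions. This gives a normal form for all such transformations. If the new Hessian involves no pseudopotentials, the transformation is a single generalized Legendre transformation.
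\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\eta$ be a constant metric and let subscripts on a function $F(t^1,\ldots,t^n)$ denote derivatives. The Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations
\[
F_{\alpha\beta\mu}\,\eta^{\mu\nu}F_{\nu\gamma\sigma}=F_{\gamma\beta\mu}\,\eta^{\mu\nu}F_{\nu\alpha\sigma}
\]
express the associativity of the product $\circ$ with structure constants $c^\gamma_{\alpha\beta}=\eta^{\gamma\mu}F_{\mu\alpha\beta}$. We do not require the unit $e$ to be flat, and we impose no homogeneity.

Dubrovin \cite[Appendix B]{Du} found two kinds of symmetry of these equations, the Legendre-type transformations and the inversion. Strachan and Stedman \cite{SS} enlarged the first kind. They call $\xi$ a Legendre field if $X\circ\nabla_Y\xi=Y\circ\nabla_X\xi$ for all $X,Y$, and they prove that for invertible $\xi$ the formulae
\begin{equation}\label{GLT}
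\frac{\p\tilde t^\alpha}{\p t^\beta}=\xi^\gamma c^\alpha_{\gamma\beta}\,,\qquad
\frac{\p^2\tilde F}{\p\tilde t^\alpha\p\tilde t^\beta}=\frac{\p^2F}{\p t^\alpha\p t^\beta}\,,\qquad
\tilde\eta_{\alpha\beta}=\eta_{\alpha\beta}
\end{equation}
define a new solution.

This paper asks what other symmetries there are. We allow $\tilde t$ and $\tilde F$ to be arbitrary holomorphic functions of finitely many derivatives of $F$ and of a finite set of Legendre fields. They may also depend on the solutions of an arbitrary finite compatible first-order system, so that B\"acklund transformations are included. We work with semi-simple solutions and assume that generic solutions go to generic solutions. No compatibility with the multiplication, or with a Lax pair, is assumed. Locally, and up to trivial symmetries, we prove the following.
\begin{itemize}
\item[(i)] Every such symmetry preserves the multiplication, and is a finite composition of transformations (\ref{GLT}) and conformal inversions. It has a normal form depending on finitely many constants (Theorem \ref{main}).
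\item[(ii)] Two kinds of inversion are needed: that of Dubrovin, and inversion in a sphere (Remark \ref{minimal}).
\item[(iii)] If the new Hessian is obtained without integration, the symmetry is a single transformation (\ref{GLT}) (Theorem \ref{local}).
\end{itemize}

The proof rests on the fact that $e$ is itself a Legendre field. Since $e$ need not be flat, the WDVV equations therefore contain their own Lax pair, with $\nabla_e$ in the role of the spectral parameter. The linearization of a symmetry then yields a gauge transformation of this Lax pair. Section 2 describes the known symmetries in canonical coordinates, and Section 3 states the classification. Sections 4 and 5 study the Legendre field equations of a generic solution. The two theorems are proved in Sections 6 and 7.

Earlier work constructs symmetries and studies their properties; we know of no earlier proof that a list of symmetries is complete. Legendre fields occur in \cite{LPR,DS,SS}, and Legendre transformations are developed further in \cite{Ya,FKS,LQZ}. Closest to this paper is that of Bedell, Feigin, Kaminski, Proserpio and Strachan \cite{BFKPS}, who combine them with Dubrovin's inversion to obtain an inversion of generalized Frobenius manifolds. Loop group actions on solutions are constructed in \cite{vdL,Gi,CKS}. The Ribaucour transformations recalled in Section 2 are known \cite{LM,TW}, as is their link with Dubrovin's inversion \cite{Pa}. Our notion of symmetry is that of a finite-dimensional covering \cite{KV,Ig}, and Lemma \ref{key} and Proposition \ref{fields} use the prolongation idea of Wahlquist and Estabrook \cite{WE}. The factorization in Proposition \ref{factor} is modelled on Uhlenbeck's theorem on rational loops \cite{Uh,DFG,Go} and on Kneser's neighbouring lattices.

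\section{Legendre fields and inversions in the semi-simple case}

Everything below is holomorphic and local, $n\geq2$, and $\eta_{\alpha\beta}=\delta_{\alpha\beta}$. A symmetry is \emph{trivial} if $t\mapsto\tilde t$ is an affine isometry and $\tilde F$ is a non-zero multiple of $F$ plus a polynomial of degree at most two.

\subsection{Canonical coordinates}
We recall the standard description of semi-simple solutions \cite[Lecture 3]{Du}, \cite[Section 6]{SS}. With $H=(F_{\alpha\beta})$, multiplication by a vector field $Y$ is the matrix $Y(H)$. Semi-simplicity means that $dH=\sum\theta^i\,v_iv_i^T$ for a coframe $\theta^i$ and an orthonormal frame $v_i$. The identity $d^2H=0$ gives $\theta^i=du^i$ and $dv_i=\sum_j\beta_{ij}(du^j-du^i)v_j$, where the matrix $\beta$ is symmetric with zero diagonal. The fields $\p_i=\p/\p u^i$ are the idempotents, and $D=\sum\p_i$ is the unit.

Let $\Psi$ be the matrix with rows $v_i^T$, let $E_{ij}$ be the matrix units, and put $E_i=E_{ii}$ and $B_i=[\beta,E_i]$. Then $B_i^T=-B_i$, $\sum B_i=0$, and
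\begin{equation}\label{frame}
\p_i\Psi=B_i\Psi\,,\qquad \p_it=\psi_iv_i\,,\qquad \p_iH=v_iv_i^T\,,
\end{equation}
where the $\psi_i\neq0$ are the Lam\'e coefficients. These equations are compatible if and only if $\beta$ solves the Darboux--Egorov system
\begin{equation}\label{DE}
\p_k\beta_{ij}=\beta_{ik}\beta_{kj}\quad(i,j,k\text{ distinct})\,,\qquad D\beta_{ij}=0\,,
\end{equation}
and $\phi=\psi$ solves
\begin{equation}\label{Leg}
\p_j\phi_i=\beta_{ij}\phi_j\qquad(i\neq j)\,.
\end{equation}
Conversely such a pair $(\beta,\psi)$ determines $F$ up to a trivial symmetry.

The vector field $\xi=\sum\phi_iv_i$ is a Legendre field if and only if (\ref{Leg}) holds, and we also call the column $\phi$ a Legendre field of $\beta$. It is invertible if all $\phi_i\neq0$, and $\nabla_e\xi$ corresponds to $D\phi$. The transformation (\ref{GLT}) is simply $(\beta,\psi)\mapsto(\beta,\phi)$.

Put $U_i(z)=zE_i+B_i$ and $U_i=U_i(D)$. Then (\ref{DE}) says that the operators $\p_i-U_i(z)$ commute for all $z$, and (\ref{Leg}) is equivalent to
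\begin{equation}\label{Lax}
\p_i\phi=U_i\phi\,,\qquad i=1,\ldots,n\,.
\end{equation}

\begin{lem}\label{solve}
Let $\phi$ be a Legendre field and $q\neq0$ a polynomial with constant coefficients. The Legendre fields $\chi$ with $q(D)\chi=\phi$ are the solutions of a finite compatible first-order system. In particular they exist.
\end{lem}
\begin{proof}
Take the $D^l\chi$ with $l<\deg q$ as unknowns. The equations $\p_iD^l\chi=E_iD^{l+1}\chi+B_iD^l\chi$ close up by $q(D)\chi=\phi$. They are compatible because the $\p_i-U_i$ commute with one another and with $q(D)$.
\end{proof}

\subsection{Inversions}
A \emph{dressing matrix} from $\beta$ to $\beta'$ is a matrix $G$, rational in $z$, such that
\begin{equation}\label{dress}
\p_iG=U_i'(z)\,G-G\,U_i(z)\,,\qquad G(-z)^TG(z)=1\,,\qquad G(\infty)=1\,.
\end{equation}
Dressing matrices may be composed and inverted.

\begin{lem}\label{Rib}
Let $\phi\neq0$ be a Legendre field of $\beta$, $\lambda$ a constant and $\Omega\neq0$ a function with
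\begin{equation}\label{data}
D\phi=\lambda\phi\,,\qquad \p_i\Omega=\phi_i^2\,,\qquad \phi^T\phi=2\lambda\Omega\,.
\end{equation}
Put $N=\phi\phi^T/\Omega$ and $\beta'_{ij}=\beta_{ij}-N_{ij}$ for $i\neq j$. Then $\beta'$ solves (\ref{DE}), and $G_\phi=1-N/(z+\lambda)$ is a dressing matrix from $\beta$ to $\beta'$. The triple $(\phi/\Omega,-\lambda,-1/\Omega)$ satisfies the same hypotheses for $\beta'$, and leads back to $\beta$.
\end{lem}
\begin{proof}
We have $N^2=2\lambda N$, $B_i'=B_i-[N,E_i]$ and
\[
\p_iN=\lambda(E_iN+NE_i)+[B_i,N]-NE_iN\,.
\]
Substitution gives (\ref{dress}). So the $\p_i-U_i'(z)$ commute, which is (\ref{DE}) for $\beta'$. The last statement follows by differentiating $\phi/\Omega$ and $1/\Omega$.
\end{proof}

We call $\beta\mapsto\beta'$ a \emph{Ribaucour transformation} with parameter $\lambda$. Note that $DN=0$. The data (\ref{data}) exist for every $\beta$ and $\lambda$: the system $\p_i\phi=U_i(\lambda)\phi$, $\p_i\Omega=\phi_i^2$ is compatible, and $\phi^T\phi-2\lambda\Omega$ is a first integral.

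If $\phi=\psi$ satisfies (\ref{data}), we call the map $(\beta,\psi)\mapsto(\beta',\psi/\Omega)$ an \emph{inversion}. It keeps the multiplication and replaces the metric $\sum\psi_i^2(du^i)^2$ by $\Omega^{-2}$ times itself. Here $\nabla_Ye=\lambda Y$ for all $Y$, and there are two cases.
\begin{itemize}
\item[(a)] If $\lambda=0$, then $e$ is flat and null, and $\Omega=e^Tt$ for a suitable origin. This is Dubrovin's inversion.
\item[(b)] If $\lambda\neq0$, then $e=\lambda t$ for a suitable origin, and $\Omega=\frac\lambda2\,t^Tt$. One may take
\[
\tilde t=\frac t\Omega\,,\qquad \tilde v_i=\Big(1-\frac{2\,tt^T}{t^Tt}\Big)v_i\,,\qquad \tilde H=H-\frac{tt^T}\Omega\,.
\]
This is inversion in a sphere. It adds to the prepotential the radial term $-\frac1{2\lambda}\,\tilde t^T\tilde t\,\log\tilde t^T\tilde t$, which occurs in \cite{GLP}.
\end{itemize}
For invertible $\phi$ and $\psi'$, a Ribaucour transformation therefore splits as
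\begin{equation}\label{split}
(\beta,\psi)\xrightarrow{\ \rm Legendre\ }(\beta,\phi)\xrightarrow{\ \rm inversion\ }(\beta',\phi/\Omega)\xrightarrow{\ \rm Legendre\ }(\beta',\psi')\,.
\end{equation}
This is the classical splitting into two Combescure transformations and an inversion.

\section{Symmetries of finite type}

The \emph{input} of a symmetry will be a semi-simple solution $F$ with $m\geq1$ Legendre fields $\psi^1,\ldots,\psi^m$. The first is $\psi^1=\psi$, which is the unit, and the others are arbitrary.

Let $w$ run over the unknowns $\beta_{ij}$ $(i<j)$ and $\psi_i^a$. Define the \emph{root} $\alpha_w$ to be $du^i-du^j$ and $du^i$ respectively. With $X=\sum_ii\,\p_i$ put
\[
\beta_{ij}^{(k)}=X^k\beta_{ij}\,,\qquad (\psi_i^a)^{(k)}=D^k\psi_i^a\,,\qquad k\geq0\,,
\]
and call these the variables of order $k$. Equations (\ref{DE}) and (\ref{Leg}) prescribe the derivatives of $w$ along $\ker\alpha_w$. Hence, with numbers $\kappa_w\neq0$,
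\begin{equation}\label{symbol}
\p_iw^{(k)}=\kappa_w\,\alpha_w(\p_i)\,w^{(k+1)}+(\text{a polynomial in the variables of order}\leq k)\,.
\end{equation}
These equations are compatible, so they form commuting first-order evolution systems. By the Cauchy--Kovalevskaya theorem, $\beta$ may be prescribed freely on a line in the direction $X$, and then each $\psi^a$ on a line in the direction $D$. Thus $t,F,F_\alpha,H$, the frame $\Psi\in O(n,\mathbb C)$ and the $w^{(k)}$ are independent local coordinates on the jets of inputs.

\begin{de}\label{def}
A \emph{symmetry of finite type} consists of a system $\p y/\p t^\alpha=Y_\alpha$ for finitely many unknowns $y$ (the pseudopotentials), compatible for every input, together with formulae for $\tilde t$ and $\tilde F$. Here $Y_\alpha$, $\tilde t$ and $\tilde F$ are holomorphic functions of $y$ and of a finite jet of the input, defined on some open set. For every input and solution $y$ with values in this set, the $\tilde t^\alpha$ must be coordinates and $\tilde F(\tilde t)$ a semi-simple solution of the WDVV equations.

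The symmetry is \emph{non-degenerate} if the quantities $\tilde\beta^{(k)}_{ij}$ and $\tilde\psi_i^{(k)}$ of the new solution are functionally independent as functions of $y$ and the jet of the input.
\end{de}

Non-degeneracy holds whenever the new solutions fill an open set of jets of solutions, to each order. It excludes, for instance, the map which sends every input to one fixed solution.

It is convenient to count $u^i,t,F,F_\alpha,H$ and $\Psi$ among the $y$. Let $\K$ be the field of meromorphic functions, on a small connected domain, of $y$ and finitely many of the $w^{(k)}$. The $\p_i$ are commuting derivations of $\K$. A \emph{vector field} will mean a possibly infinite sum $\sum Z^x\,\p/\p x$ over the coordinates $x$, with $Z^x\in\K$. A \emph{constant} is an element of $\kk=\{f\in\K:\p_if=0\text{ for all }i\}$. It is a number on each solution, but may depend on constants of integration.

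All statements are made near a generic point. Thus we may shrink the domain finitely many times, for example to place $\tilde\beta$ and $\tilde\psi$ in $\K$, or the roots of a constant polynomial in $\kk$. We may also \emph{adjoin} to $y$, finitely many times, the unknowns of a further finite compatible system. The results of Sections 4 and 5 hold for every field $\K$ of this kind.

\begin{thm}\label{main}
Let $n\geq2$. After composition with a trivial symmetry, every non-degenerate symmetry of finite type has the following form near a generic point.
\begin{itemize}
\item[(a)] The multiplication is preserved: $\tilde\p_i=\p_i$.
\item[(b)] $\tilde\beta$ is obtained from $\beta$ by $h\geq0$ Ribaucour transformations, with invertible Legendre fields, parameters $\lambda_k$ and matrices $N_k$. Hence the symmetry is a composition of $h+1$ generalized Legendre transformations and $h$ inversions.
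\item[(c)] There are constant polynomials $q\neq0$ and $p_1,\ldots,p_m$, with some $p_a\neq0$, and a Legendre field $\phi$ of $\beta$, such that
\begin{equation}\label{normal}
\tilde\psi=(D+\lambda_h-N_h)\cdots(D+\lambda_1-N_1)\,\phi\,,\qquad q(D)\phi=\sum_{a=1}^mp_a(D)\psi^a\,.
\end{equation}
\end{itemize}
Conversely, take any $\lambda_k\in\mathbb C$ and any such $q,p_a\in\mathbb C[z]$. With the constants of integration left free, these formulae define a non-degenerate symmetry of finite type.
\end{thm}

\begin{ex}
The transformation (\ref{GLT}) with an arbitrary Legendre field is the case $m=2$, $h=0$, $\phi=\psi^2$. Dubrovin's Legendre-type transformations are its specializations to flat fields. For $m=1$ and $h=0$, the choices $(q,p_1)=(1,z)$ and $(z,1)$ give $\tilde H=H$ with
\[
\tilde t^\alpha=e^\alpha\qquad\text{and}\qquad \tilde t^\alpha=t^\gamma F_{\alpha\gamma}-F_\alpha
\]
respectively. Their Legendre fields are $\nabla_ee$ and $t^\gamma\p/\p t^\gamma$.
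\end{ex}

\section{Rigidity of the Legendre field equations}

Let $\K_M\subset\K$ consist of the functions independent of all $\beta_{ij}^{(k)}$ with $k>M$. Since $D\beta^{(k)}=0$ and there are only finitely many $y$, we have $D\K_M\subset\K_M$ for all large $M$. Call a $\mathbb C$-subalgebra $\cF\subset\K$ \emph{admissible} if it lies in some $\K_M$ and $\p_i\cF\subset\cF[\beta]$ for all $i$. Here $\cF[\beta]$ is generated by $\cF$ and the undifferentiated $\beta_{ij}$. The next lemma says that $\beta$ can be varied while $\cF$ is held fixed.

\begin{lem}\label{key}
If $\cF$ is admissible and $i\neq j$, there is a vector field $Z$ with $Z\cF=0$ and $Z\beta=E_{ij}+E_{ji}$.
\end{lem}
\begin{proof}
Put $Z_{M+1}=\p/\p\beta_{ij}^{(M+1)}$ and $Z_{k-1}=[Z_k,X]$. We claim that for $0\leq k\leq M+1$
\[
Z_k\cF=0\,,\qquad Z_k\beta^{(l)}=0\quad(l<k)\,,\qquad Z_k\beta^{(k)}=E_{ij}+E_{ji}\,.
\]
This is clear for $k=M+1$. Suppose that it holds for some $k\geq1$. For $l<k$ we have $Z_{k-1}\beta^{(l)}=Z_k\beta^{(l+1)}$. For $f\in\cF$ we have $Z_{k-1}f=Z_k(Xf)=0$, since $Z_k$ kills $\cF[\beta]$. So the claim holds for $k-1$. Take $Z=Z_0$.
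\end{proof}

The ring $\K[D]$ of differential operators has a skew field of fractions $\K(D)$, which lies in the skew field $\K((D^{-1}))$ of pseudo-differential operators. We write $\p_i(L)$ for the coefficientwise derivative of a matrix $L$ of operators, and $L^*$ for its transposed formal adjoint. Thus $U_i^*=-U_i$. Two facts about an element $L\in\K(D)$ will be used.
\begin{itemize}
\item[(R1)] All coefficients of $L$, and all their $D$-derivatives, lie in a single $\K_M$.
\item[(R2)] If the coefficients of $L$ lie in a subfield $\mathcal E$ with $D\mathcal E=0$, then $L\in\mathcal E(D)$.
\end{itemize}
The first holds because $\K_M((D^{-1}))$ is a skew field for large $M$. For the second, there is a non-zero $Q\in\K[D]$ with $QL\in\K[D]$. This condition is a linear system over $\mathcal E$ for the coefficients of $Q$, so it has a non-zero solution in $\mathcal E$.

Let $\cN$ be the left $\K(D)$-space of rows $\ell\in\K(D)^n$, and put $\cD_i\ell=\p_i(\ell)+\ell\,U_i$. Then $\cD_i(A\ell)=\p_i(A)\ell+A\,\cD_i\ell$ for $A\in\K(D)$.

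\begin{prop}\label{simple}
The only subspaces of $\cN$ invariant under all $\cD_i$ are $0$ and $\cN$.
\end{prop}
\begin{proof}
Suppose that there is another. Apply Gaussian elimination to a basis, always pivoting on an entry of highest order in its row. The new basis forms the rows of a matrix $R=R_0+R_1D^{-1}+\cdots$, whose submatrix $R_I$ on a proper non-empty set $I$ of columns is the identity. Label the rows by $I$. Invariance gives
\begin{equation}\label{ric}
\p_i(R)+RU_i=(RU_i)_I\,R\,.
\end{equation}
By (R1), (\ref{ric}) and $D\beta=0$, the coefficients of $R$ and their $D$-derivatives generate an admissible algebra $\cF$.

For $i\notin I$ the operator $(RU_i)_I=(RB_i)_I$ has order at most zero. The coefficient of $D$ in (\ref{ric}) then gives $R_0E_i=0$. For $j\in I$, the $(j,i)$ entry of the coefficient of $D^0$ gives $(R_1)_{ji}=-\beta_{ij}$. So $\beta_{ij}\in\cF$, contradicting Lemma \ref{key}.
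\end{proof}

Let $\beta'$ be any solution of (\ref{DE}) with entries in $\K$. An \emph{intertwiner} from $\beta$ to $\beta'$ is an $n\times n$ matrix $L$ over $\K(D)$ with
\begin{equation}\label{inter}
\p_i(L)=U_i'L-LU_i\,.
\end{equation}
Intertwiners may be composed, and $L^*$ is an intertwiner from $\beta'$ to $\beta$. An intertwiner which is a differential operator maps Legendre fields to Legendre fields. If $L=L_0D^\nu+L_1D^{\nu-1}+\cdots$, the coefficients of $D^{\nu+1}$ and $D^\nu$ in (\ref{inter}) give
\begin{equation}\label{lead}
L_0={\rm diag}(l_1,\ldots,l_n)\,,\qquad \p_il_j=0\,,\qquad (L_1)_{ij}=\beta'_{ij}l_j-l_i\beta_{ij}\qquad(i\neq j)\,.
\end{equation}

\begin{prop}\label{schur}
\begin{itemize}
\item[(a)] The intertwiners from $\beta$ to itself are the scalar operators in $\kk(D)$.
\item[(b)] If $L\neq0$ is an intertwiner from $\beta$ to $\beta'$, then $L^*L$ is a non-zero element of $\kk(D)$. Every intertwiner from $\beta$ to $\beta'$ equals $L\,s(D)$ for some $s\in\kk(z)$.
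\end{itemize}
\end{prop}
\begin{proof}
(a) Elements of $\kk(D)$ are clearly intertwiners. Conversely, the coefficients of an intertwiner $L$ and their $D$-derivatives generate an admissible algebra. Apply the field $Z$ of Lemma \ref{key} to $(L_1)_{ij}=\beta_{ij}(l_j-l_i)$. This gives $l_i=l_j$. Since $n\geq2$, the common value $l$ is a constant by (\ref{lead}). So $L-lD^\nu$ is an intertwiner of lower order. By repetition all coefficients of $L$ are constant scalars, and (R2) applies.

(b) The leading coefficient of $L^*L$ is $(-1)^\nu L_0^2\neq0$. By (a), $L^*L\in\kk(D)\setminus\{0\}$, so $L$ is invertible. For any other intertwiner $L'$, the operator $L^{-1}L'=(L^*L)^{-1}L^*L'$ lies in $\kk(D)$, again by (a).
\end{proof}

\section{Legendre fields of finite type}

We now linearize. Let $\cT$ be the $\K$-span of the $\p_i$, and let $\cC$ be the $\K$-space of one-forms which vanish on $\cT$. For $f\in\K$ put
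\[
\delta f=df-\sum_i\p_i(f)\,du^i\in\cC\,.
\]
The forms $\delta x$, with $x$ a coordinate other than the $u^i$, are a basis of $\cC$. Elements of $\cT$ act on $\cC$ by the Lie derivative. This action is $\K$-linear in the vector field, and $\p_i\,\delta f=\delta\,\p_if$. So $\cC$ is a module over the ring $\K[\p_1,\ldots,\p_n]$. Put
\[
\cV=\K(D)\otimes_{\K[D]}\cC\,,\qquad \p_i(A\otimes\omega)=\p_i(A)\otimes\omega+A\otimes\p_i\omega\,.
\]
A form $\omega$ vanishes in $\cV$ if and only if the forms $D^k\omega$ span a finite-dimensional $\K$-space. This property is unaffected by enlarging $\K$. In particular $\delta f=0$ in $\cV$ whenever $D^kf=0$ for some $k$.

\begin{lem}\label{basis}
The forms $\delta\psi_i^a$ are a basis of $\cV$ over $\K(D)$. Under the resulting identification $\cV=\cN^m$, the operator $\p_i$ acts as $\cD_i$ on each factor.
\end{lem}
\begin{proof}
These forms generate a free $\K[D]$-submodule of rank $nm$. The $\delta\beta_{ij}^{(k)}$ vanish in $\cV$, and the quotient of $\cC$ by them and by this submodule is finite-dimensional over $\K$. Since localization is exact, the first statement follows. Applying $\delta$ to (\ref{Lax}) gives $\p_i\,\delta\psi^a=U_i\,\delta\psi^a$ in $\cV$, which is the second.
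\end{proof}

If $\phi$ is a Legendre field of $\beta'$, both with entries in $\K$, then in the same way $\p_i\,\delta\phi=U_i'\,\delta\phi$ in $\cV$. Expanding in the basis, we obtain
\begin{equation}\label{expand}
\delta\phi=\sum_aL_a\,\delta\psi^a\quad\text{in }\cV\,,\qquad\text{where each $L_a$ is an intertwiner from $\beta$ to $\beta'$.}
\end{equation}
The first application determines the Legendre fields that can be constructed from the input by integrating finite systems.

\begin{prop}\label{fields}
Every Legendre field $\phi$ of $\beta$ with entries in $\K$ satisfies $q(D)\phi=\sum_ap_a(D)\psi^a$ for some $q,p_a\in\kk[z]$ with $q\neq0$.
\end{prop}
\begin{proof}
By (\ref{expand}) and Proposition \ref{schur}(a) there are constant polynomials $q\neq0$ and $p_a$ for which the Legendre field $\chi=q(D)\phi-\sum p_a(D)\psi^a$ has $\delta\chi=0$ in $\cV$. So the forms $d(D^l\chi_i)$ span a finite-dimensional $\K$-space $W$. It suffices to show that a non-zero element of $\kk[D]$ kills $\chi$.

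Let $\mathfrak g$ be the set of $A\in\mathfrak{gl}_n(\mathbb C[z])$ for which some vector field $Z_A$ satisfies $Z_A(D^l\chi)=A(D)D^l\chi$ for all $l\geq0$. Taking commutators of vector fields shows that $\mathfrak g$ is a Lie algebra. The $D^l\chi_i$ generate an admissible algebra. For the field $Z$ of Lemma \ref{key},
\[
[Z,\p_j]\,D^l\chi=Z(B_j)\,D^l\chi=J_{ij}D^l\chi\,,\qquad J_{ij}=E_{ij}-E_{ji}\,.
\]
So $J_{ij}\in\mathfrak g$. Since $B_j=\sum_i\beta_{ij}J_{ij}$, the field $\p_j-\sum_i\beta_{ij}Z_{J_{ij}}$ shows that $zE_j\in\mathfrak g$. As $[E_j,[E_j,J_{ij}]]=J_{ij}$, it follows that $z^{2k}J_{ij}\in\mathfrak g$ for all $k$.

The corresponding vector fields are linearly dependent as functionals on $W$. Hence the sequence $(D^l\chi_i)_{l\geq0}$ obeys a non-trivial linear recurrence whose coefficients lie in $\K$ and do not depend on $l$. This holds for every $i$, so the ideal
\[
\Big\{\,\textstyle\sum_kb_kz^k\in\K[z]\ :\ \sum_kb_kD^{k+l}\chi=0\ \text{ for all }l\geq0\,\Big\}
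\]
is non-zero. By (\ref{Lax}) it is stable under coefficientwise application of $\p_i$. Applied to the monic generator, $\p_i$ gives an element of lower degree, which must vanish. So the generator has constant coefficients.
\end{proof}

\section{Symmetries of the WDVV equations}

Fix a non-degenerate symmetry of finite type, and adjoin the new canonical coordinates $\tilde u^i$. The new idempotents $\tilde\p_i$ form a second commuting basis of $\cT$. Put $\tilde\delta f=df-\sum\tilde\p_i(f)\,d\tilde u^i$. Then
\begin{equation}\label{deltas}
\tilde\delta f=\delta f-\sum_i\tilde\p_i(f)\,\delta\tilde u^i\in\cC\,,\qquad \tilde\p_i\,\tilde\delta f=\tilde\delta\,\tilde\p_if\,.
\end{equation}
The functions $\tilde w^{(k)}$ do not involve the adjoined variables $\tilde u^i$. So non-degeneracy implies that the forms $\tilde\delta\tilde w^{(k)}$ are linearly independent over $\K$.

\subsection{The multiplication}

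\begin{prop}\label{mult}
After relabelling the $\tilde u^i$ and dividing $\tilde F$ by a constant, $\tilde\p_i=\p_i$ for all $i$. Moreover $\delta\tilde\psi\neq0$ in $\cV$.
\end{prop}
\begin{proof}
Filter $\K[\p_1,\ldots,\p_n]$ by order. Its graded ring is the ring of polynomial functions on $\cT^*$. The characteristic variety of a finitely generated module is the support of its graded module for a good filtration. It does not depend on the filtration, and it contains the characteristic variety of every submodule \cite[Appendix D]{HTT}.

Filter $\cC$, starting from a large $k$, by the spans of the $\delta y$ and the $\delta w^{(l)}$ with $l\leq k$. By (\ref{symbol}) this filtration is good, and the characteristic variety is the union of the lines through the roots $\alpha_w$. The $\tilde\delta\tilde w^{(k)}$ are a basis of a submodule, and in the same way its characteristic variety is the union of the lines through the new roots. Therefore, as a covector on $\cT$, every new root is a multiple of an old one.

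Put $u^0=0$ and identify the root $\pm(du^i-du^j)$, where $0\leq i<j\leq n$, with an edge of the complete graph on $\{0,\ldots,n\}$. The $d\tilde u^i$ give $n$ linearly independent roots, and the plane of any two contains a third root. So these edges meet pairwise and contain no triangle. They therefore have a common vertex, and on $\cT$
\[
d\tilde u^i=c_i\,(du^{\sigma(i)}-du^{\sigma(0)})
\]
for a permutation $\sigma$ of $\{0,\ldots,n\}$. Since $d\tilde u^i-d\tilde u^j$ is a multiple of a root, all the $c_i$ equal one function $c\neq0$. The forms are closed on every solution and $n\geq2$, so $c$ is a constant.

Suppose that $r=\sigma(0)\neq0$. Then $\p_r=-c\tilde D$, so $\p_r$ kills every $\tilde\delta\tilde\beta_{ij}^{(k)}$. These forms span a submodule $\mathcal B$ of $\cC$. If $\sigma(j)=0$ and $i\neq j$, then $D(\tilde u^i-\tilde u^j)=c$. So the forms $D^k\tilde\delta\tilde\beta_{ij}$ are independent by (\ref{symbol}), and $\mathcal B$ has non-zero image in some factor $\cN$ of $\cV$. By Proposition \ref{simple} this image spans $\cN$.

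Thus $\cN$ is spanned by rows $\ell_b$ with $\cD_r\ell_b=0$. For any $\ell=\sum A_b\ell_b$, the order in $D$ of $\cD_r^k\ell=\sum\p_r^k(A_b)\ell_b$ is then bounded as $k\to\infty$. But if $\ell$ is the $r$-th unit row, $\cD_r^k\ell$ has order exactly $k$. This contradiction shows that $\sigma(0)=0$.

After relabelling, $\p_i=c\,\tilde\p_i$. The forms $D^k\tilde\delta\tilde\psi_i=c^k\tilde\delta\tilde\psi_i^{(k)}$ are independent, so $\tilde\delta\tilde\psi\neq0$ in $\cV$. Since $Dc=0$ and $D^2\tilde u^i=0$, (\ref{deltas}) gives $\delta(c\tilde\psi)=c\,\tilde\delta\tilde\psi$ in $\cV$. Dividing $\tilde F$ by $c$ replaces $\tilde\p_i$ by $\p_i$ and $\tilde\psi$ by $c\tilde\psi$, which proves both statements.
\end{proof}

\subsection{The rotation coefficients}

\begin{prop}\label{gauge}
After changing the signs of some of the $\tilde v_i$, there is a dressing matrix from $\beta$ to $\tilde\beta$ with entries in $\K(z)$.
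\end{prop}
\begin{proof}
By Proposition \ref{mult} and (\ref{expand}) there is an intertwiner $L\neq0$ from $\beta$ to $\tilde\beta$. By Proposition \ref{schur}(b), $L^*L=\rho(D)$ with $0\neq\rho\in\kk(z)$. Self-adjointness makes $\rho$ even, so we may write $\rho(z)=\tau(z)\tau(-z)$ with $\tau\in\kk(z)$. The intertwiner $G=L\,\tau(D)^{-1}$ satisfies $G^*G=1$. By (\ref{lead}) it has order zero, and its leading coefficient is diagonal with entries $\pm1$. Changing signs of the $\tilde v_i$ multiplies $G$ on the left by such a matrix. So we may assume that $G=1+O(D^{-1})$.

We must show that the coefficients of $G$ commute with $D$. Since $D$ commutes with $U_i$ and $\tilde U_i$, the commutator $[D,G]$ is an intertwiner of negative order. Proposition \ref{schur}(b) gives
\[
G^{-1}DG=\theta(D)\,,\qquad \theta\in\kk(z)\,,\quad\theta(z)=z+O(z^{-1})\,.
\]
Let $\vartheta\in\kk((z^{-1}))$ be the series inverse to $\theta$ under composition. Then $G^{-1}\vartheta(D)G=\vartheta(\theta(D))=D$, so $\vartheta(D)=GDG^{-1}$. By (R2), $\vartheta$ is rational. Hence $\theta$ is a M\"obius map, and its expansion forces $\theta(z)=z$.

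So $D$ kills the coefficients of $G$. By (R2), $G$ is a rational function of $D$ over the field $\{f\in\K:Df=0\}$. Replacing $D$ by $z$ gives (\ref{dress}).
\end{proof}

\begin{prop}\label{factor}
After finitely many adjunctions, every dressing matrix over $\K$ from $\beta$ to $\tilde\beta$ is a product of matrices $G_\phi$ as in Lemma \ref{Rib}, with all the fields $\phi$ invertible.
\end{prop}
\begin{proof}
We remove factors from the right. At a general stage we have a solution $\beta'$, a product $G'$ of such factors from $\beta$ to $\beta'$, and a dressing matrix $G$ from $\beta'$ to $\tilde\beta$. Put
\[
\Lambda_0=\K[z]^n\,,\qquad \Lambda=G^{-1}\Lambda_0\,,\qquad \deg G=\dim_\K\Lambda/(\Lambda\cap\Lambda_0)\,.
\]
Both modules are stable under the commuting operators $\p_i-U_i'(z)$. For $f,g\in\Lambda$ the pairing $\langle f,g\rangle=f(-z)^Tg(z)$ is a polynomial. If $\deg G=0$, then $G^{-1}$ is a polynomial equal to $1$ at infinity. So $G=1$ and $\beta'=\tilde\beta$. Assume that $\deg G>0$.

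Let $b(z)$ be the monic least common denominator of $G^{-1}$. The equation for $\p_iG^{-1}$ shows that $\p_i(b)\,G^{-1}$ is a polynomial. So $b$ divides $\p_i(b)$, and $b\in\kk[z]$. Since $b$ kills $\Lambda/(\Lambda\cap\Lambda_0)$, there is a constant $\lambda$ such that $z-\lambda$ has a non-zero kernel on this space. The operators $\p_i-U'_i(z)$ define a flat connection on the kernel. Adjoin a general flat section, and represent it by $f\in\Lambda$. The only finite pole of $f$ is at $\lambda$, and
\[
f=\frac{\phi}{z-\lambda}+f_0+O(z-\lambda)\,,\quad\phi\neq0\,,\qquad g_i:=(\p_i-U_i'(z))f\in\Lambda\cap\Lambda_0\,.
\]
Taking residues gives $\p_i\phi=U_i'(\lambda)\phi$. So $\phi$ is a Legendre field of $\beta'$ with $D\phi=\lambda\phi$. Since $\langle g,f\rangle$ has no pole,
\begin{equation}\label{orth}
\phi^Tg(-\lambda)=0\qquad\text{for all }g\in\Lambda\cap\Lambda_0\,.
\end{equation}

If $\lambda\neq0$, put $\Omega=\phi^T\phi/2\lambda$, so that $\p_i\Omega=\phi_i^2$. Since $\langle f,f\rangle$ has no pole, $\phi^Tf(-\lambda)=0$. If $\lambda=0$, the same pairing gives $\phi^T\phi=0$, and we put $\Omega=\phi^Tf_0$. Then $\p_if_0=B_i'f_0+E_i\phi+g_i(0)$, and (\ref{orth}) again gives $\p_i\Omega=\phi_i^2$. In both cases (\ref{data}) holds, and $\Omega\neq0$ because $\phi\neq0$.

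By these relations the poles of
\[
G_\phi f=f-\frac{\phi\,(\phi^Tf)}{(z+\lambda)\,\Omega}
\]
at $\pm\lambda$ cancel. By (\ref{orth}), $G_\phi$ also maps $\Lambda\cap\Lambda_0$ into $\Lambda_0$. So $\Lambda\cap G_\phi^{-1}\Lambda_0$ is strictly larger than $\Lambda\cap\Lambda_0$, and
\[
\deg(GG_\phi^{-1})=\dim_\K\Lambda/(\Lambda\cap G_\phi^{-1}\Lambda_0)<\deg G\,.
\]
The process therefore terminates.

It remains to see that $\phi$ is invertible. Let $I=\{i:\phi_i\neq0\}$. By (\ref{Leg}), $\beta'_{ij}=0$ for $i\notin I$ and $j\in I$, so $E_I=\sum_{i\in I}E_i$ commutes with every $U'_k$. Then $G'(D)^{-1}E_I\,G'(D)$ is an intertwiner from $\beta$ to itself. It is scalar by Proposition \ref{schur}(a), so $I=\{1,\ldots,n\}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part (a) is Proposition \ref{mult}. Part (b) follows from Propositions \ref{gauge} and \ref{factor} and the splitting (\ref{split}), since consecutive Legendre transformations compose to a single one.

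For (c), let $P$ be the product of first-order operators in (\ref{normal}). It is an intertwiner from $\beta$ to $\tilde\beta$, and $PP^*=\prod_k(\lambda_k^2-D^2)$. By Lemma \ref{solve} we may adjoin a Legendre field $\chi$ of $\tilde\beta$ with $PP^*\chi=\tilde\psi$. Then $\phi=P^*\chi$ is a Legendre field of $\beta$ with $P\phi=\tilde\psi$, and Proposition \ref{fields} supplies $q$ and the $p_a$. If every $p_a$ vanished, then $\delta\phi$ and hence $\delta\tilde\psi$ would vanish in $\cV$, contrary to Proposition \ref{mult}.

For the converse, the formulae define a transformation of finite type by Lemmas \ref{solve} and \ref{Rib} and by (\ref{frame}). Every solution $(\tilde\beta,\tilde\psi)$ of (\ref{DE}) and (\ref{Leg}) arises from some $(\beta,\psi^a)$, not necessarily with $\psi^1$ invertible. Indeed, Ribaucour transformations are reversible by Lemma \ref{Rib}, and both $P$ and a non-zero $p_a(D)$ are surjective on Legendre fields by Lemma \ref{solve}.

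Hence the map to any finite set of the $\tilde w^{(k)}$ is onto, and by Sard's theorem it has maximal rank somewhere. Its domain is connected, provided that for $n=2$ and $\lambda_k=0$ we fix one of the two null lines for the field in (\ref{data}); reversal preserves that line. So the rank is maximal at a generic point. There $\psi$ and $\tilde\psi$ are invertible, and the symmetry is non-degenerate. \qed

\begin{rem}\label{minimal}
Neither kind of inversion can be omitted. Suppose that a Ribaucour transformation of the generic $\beta$, with parameter $\lambda$, is a composition of Ribaucour transformations over $\K$ with parameters $\lambda_k$. By Proposition \ref{schur}(b), $G_\phi$ is a scalar multiple of the product of their dressing matrices. But no scalar multiple of $G_\phi$ is regular and invertible at $z=\lambda$. For $\lambda\neq0$ the matrix $G_\phi(\lambda)$ is non-zero and singular, and for $\lambda=0$ it has a pole while $\det G_\phi=1$. Hence $\lambda=\pm\lambda_k$ for some $k$.
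\end{rem}

\section{A characterization of generalized Legendre transformations}

In (\ref{GLT}) the new coordinates require an integration, but the new Hessian does not. This property characterizes the construction. The result is in the spirit of B\"acklund's theorem on higher-order contact transformations.

\begin{thm}\label{local}
Let $n\geq2$. Suppose that the new Hessian $\tilde H$ of a non-degenerate symmetry of finite type is a function of a finite jet of the input alone. Then, near a generic point and up to a trivial symmetry, the symmetry is a generalized Legendre transformation. Its Legendre field satisfies $q(D)\phi=\sum p_a(D)\psi^a$ for constant polynomials $q\neq0$ and $p_a$.
\end{thm}
\begin{proof}
By Proposition \ref{mult} we may assume that $\tilde\p_i=\p_i$. The hypothesis survives the rescaling, because $c=\tr\p_1\tilde H$ is itself a function of the jet. By (\ref{frame}) the matrices $\Pi_i=\p_i\tilde H$ are mutually orthogonal symmetric projectors of rank one, with sum $1$.

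Suppose that such a family depends affinely on a parameter $x$, and that all but $\Pi_1$ and $\Pi_2$ are fixed. Then these two are also fixed. Indeed, in a suitable orthonormal basis $\Pi_1=E_1+(x-x_0)\Pi'$, with $\Pi'$ symmetric and supported in the first $2\times2$ block. The identity $\Pi_1^2=\Pi_1$ gives first $\Pi'=\mu(E_{12}+E_{21})$ and then $\mu^2=0$. We use this observation three times.

Let $\tilde H$ depend on the $w^{(l)}$ only for $l\leq k$. By (\ref{symbol}), $\Pi_i$ is affine in $x=w^{(k+1)}$, with slope $\kappa_w\alpha_w(\p_i)\,\p\tilde H/\p w^{(k)}$. At most two of the numbers $\alpha_w(\p_i)$ are non-zero, so $\p\tilde H/\p w^{(k)}=0$. By descent, $\tilde H$ depends only on $t,F,F_\alpha,H$ and $\Psi$. Taking $x=\beta_{ij}$ now shows that $\tilde H$ is invariant under each infinitesimal rotation $J_{ij}\Psi$, so it is independent of $\Psi$. Taking $x=\psi_i$ shows that
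\begin{equation}\label{Delta}
\Big(\frac{\p}{\p t^\alpha}+F_\alpha\frac{\p}{\p F}+\sum_\gamma H_{\alpha\gamma}\frac{\p}{\p F_\gamma}\Big)\tilde H=0\,,
\end{equation}
where $t,F,F_\gamma,H$ are treated as independent variables.

Thus the linear map $A=\p\tilde H/\p H$ on symmetric matrices sends $v_iv_i^T$ to $\Pi_i$, for an open set of frames. Writing $S=\sum s_iv_iv_i^T$ gives
\[
A(S^2)=A(S)^2\,,\qquad A(1)=1\,,\qquad \tr A(S)^2=\tr S^2
\]
for an open set of $S$, and hence for all $S$. So $A$ is an automorphism of the Jordan algebra of symmetric matrices, that is, $A(S)=OSO^T$ with $O$ orthogonal. Also $H\mapsto\tilde H$ is a local isometry of a flat metric, and is therefore affine. Hence $\tilde H=A(H)+C$, where $A$ and $C$ depend only on $t,F,F_\gamma$.

Equation (\ref{Delta}) is now a polynomial identity in $H$. Its quadratic part gives $\p A/\p F_\gamma=0$. Its linear part at $H=1$ gives $\p C/\p F_\gamma=0$. What remains says that $\p/\p t^\alpha+F_\alpha\,\p/\p F$ kills $A$ and $C$ for all values of $F_\alpha$. So $A$ and $C$ do not depend on any of the variables.

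After a trivial symmetry, $\tilde H=H$. We may then take $\tilde v_i=v_i$, so $\tilde\beta=\beta$ and $\phi=\tilde\psi$ is an invertible Legendre field of $\beta$. Proposition \ref{fields} gives the last statement.
\end{proof}

\section{Comments}

The classification concerns transformations that apply to the generic semi-simple solution. It does not cover constructions that need extra structure on the input. Almost-duality, for example, uses an Euler field and changes the multiplication. Nor does it cover symmetries defined only for solutions with flat unit. There $D\psi=0$, so the unit no longer supplies the Lax pair, and a different argument would be needed. The non-semi-simple case is also left open.

The loop group actions of \cite{vdL,Gi,CKS} use a calibration, which involves infinitely many pseudopotentials. Proposition \ref{gauge} shows that a symmetry which uses only finitely many must act on the rotation coefficients by a rational loop. Theorem \ref{main} shows that the transformations of \cite{SS}, together with the two inversions, realize all of these symmetries.

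\end{document}
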